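\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Maximum efficiency of the optical creation of ultracold Sr$_2$ molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the highest efficiency with which weak laser light can turn a trapped atom pair directly into a molecule in the electronic ground state. The result is exact and takes the form of a single integral. It holds for any spectrum of decaying excited states, any number of laser frequencies, and all pulse shapes and phases. It accounts for limited laser power, finite lifetimes, and the action of every laser on both the pair and the molecule. We construct pulses that approach this limit and show that dynamic light shifts do not lower it. For $^{84}$Sr$_2$, published data and two stated assumptions on weak absorption features give a predicted efficiency above 96\%, with all excited vibrational levels included. The first experiment reached 30\%, and its successor just over 80\%.
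\end{abstract}

\maketitle

Molecules in a single internal and motional state are now a standard resource for quantum simulation and precision measurement \cite{Gregory}. Most are assembled from ultracold atoms at a magnetic Feshbach resonance and then moved to a deeper level by stimulated Raman adiabatic passage (STIRAP), a step that can be 98.7\% efficient \cite{Maddox}. Species without a usable resonance need light to form the bond itself. Stellmer \textit{et al.} did this by STIRAP of $^{84}$Sr pairs in an optical lattice, with an efficiency of 30\% \cite{Stellmer}. Ciamei \textit{et al.} exceeded 80\% after lengthening the molecule lifetime and cancelling a dynamic light shift with a third beam \cite{Ciamei}. To our knowledge this is still the best value for Sr$_2$. A detuned Raman pulse has produced NaCs with 69\% efficiency \cite{Yu}.

How far these numbers can be raised has remained unclear. Optimal pulses are known for a three-level system in which each laser drives only its own transition \cite{Yuan,SP}, and their efficiency tends to one for long pulses. Association behaves differently. The free-bound transition is weak, so the laser that drives it must be intense. That laser also scatters from the atomic line and from the molecules already formed, and longer pulses do not remove these losses. Models that contain many excited levels have been evaluated for selected pulse families \cite{Drummond,Yu}, which leaves open whether other pulses, or more than two colors, would do better.

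In this Letter, we solve the optimization problem in the weak-field limit for an arbitrary excited-state spectrum. We prove an upper bound on the efficiency and give pulses that come arbitrarily close to it. For two colors, the whole molecular structure enters through three numbers, which we bound for $^{84}$Sr$_2$ without knowing any wavefunction. Our argument builds on the optimization of gain against loss that Khaneja \textit{et al.} introduced for coupled spins \cite{Khaneja}. In their problem the best ratio of gain to loss is constant. Here it changes during the transfer and depends jointly on all laser frequencies. Complete proofs are given in the Supplemental Material.

The initial pair $\ket{a}$ and the target molecule $\ket{m}$ are eigenstates of the Hamiltonian $H_g$ of the electronic ground state, with energies $E_a=0$ and $E_m=-\omega$ ($\hbar=1$). The excited states have Hamiltonian $H_e$ and a bounded decay operator $\Gamma$, which is bounded below by a positive constant. Both Hamiltonians may have any number of bound states and continua. In the rotating-wave approximation,
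\begin{equation}
\begin{aligned}
i\dot\psi_g&=(H_g-i\epsilon^2K/2)\psi_g+\epsilon F^*\mu^\dagger\psi_e,\\
i\dot\psi_e&=(H_e-i\Gamma/2)\psi_e+\epsilon F\mu\,\psi_g .
\end{aligned}
\label{eq:model}
\end{equation}
Here $\mu$ is the bounded transition dipole operator and $\epsilon$ is the field amplitude at full laser power. The operator $K=\kappa_a\ket{a}\bra{a}+\kappa_m\ket{m}\bra{m}$ gives the two states background decay rates $\epsilon^2\kappa_j\ge0$. We require that $\mu\ket{a}$ and $\mu\ket{m}$ are linearly independent, or else that $\kappa_m>0$. Every spontaneous emission counts as a failure. Emission that returns population to the ground state can only add to the yield of a given pulse.

The light is a single field that acts on all transitions,
\begin{equation}
F(t)=\sum_z u_z(\epsilon^2t)\,e^{-izt},\qquad \sum_z|u_z|^2\le1 .
\label{eq:field}
\end{equation}
It has finitely many tones, whose detunings $z$ are drawn from a bounded set $\mathcal F$. This set can consist of two fixed frequencies or of an entire tuning range. The envelopes $u_z$ are arbitrary smooth complex functions that vanish outside some finite interval. We consider direct transfer: if tones $z$ and $z'$ are on together, then $E_j+z-z'$, for $j=a,m$, is not the energy of a third bound state of $H_g$. We also make the generic assumption that no such state has an energy equal to an integer multiple of $\omega$. The efficiency of a pulse is the final population of $\ket{m}$ in the limit $\epsilon\to0$.

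The molecule enters through its polarizabilities and scattering coefficients,
\begin{equation}
\begin{aligned}
\alpha_{jk}(z)&=\bra{j}\mu^\dagger G(z)\mu\ket{k},\\
r_j(z)&=\kappa_j-2\im\alpha_{jj}(z),
\end{aligned}
\end{equation}
where $G(z)=(z-H_e+i\Gamma/2)^{-1}$. For $x>0$ and $y\ge0$, let $M(x,y)$ be the real symmetric matrix, indexed by $\mathcal F$, whose only nonzero entries are
\begin{equation}
\begin{aligned}
M_{z,z}&=y\,r_a(z)+x\,r_m(z-\omega),\\
M_{z,z+\omega}&=M_{z+\omega,z}=-\sqrt{x}\,|y\,\alpha_{am}(z)-\alpha_{ma}(z)^*| .
\end{aligned}
\label{eq:M}
\end{equation}
It is tridiagonal on each comb of frequencies with spacing $\omega$. Let $y(x)$ be the smallest $y\ge0$ for which $M(x,y)$ is positive semidefinite.

Our main result is that \emph{the supremum of the efficiency over all pulses of the form} (\ref{eq:field}), \emph{of any duration, is}
\begin{equation}
\eta_*=\exp\left[-\int_0^\infty\frac{1-y(x)}{(1+x)\,[x+y(x)]}\,dx\right].
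\label{eq:main}
\end{equation}

The variable $x$ is the ratio of the molecule population to the pair population. At that ratio, $y(x)$ is the largest number of molecules that light can create per pair consumed, and the null vector of $M$ gives the tone amplitudes that achieve it. An optimal pulse keeps to these amplitudes as $x$ grows, while the beat note follows the phase of the atom-molecule coherence. The light shifts, given by $\operatorname{Re}\alpha_{aa}$ and $\operatorname{Re}\alpha_{mm}$, affect this phase but do not appear in Eq.~(\ref{eq:M}). At known intensity they therefore cost no efficiency, and no compensation beam is needed.

We first apply the result to two lasers, L$_1$ at $z$ and L$_2$ at $z+\omega$. We take $\alpha_{am}(z)=\alpha_{ma}(z)=\alpha\neq0$, where the equality follows from time-reversal symmetry. Write $r_j=r_j(z)$ for the intended transitions, $\tilde r_m=r_m(z-\omega)$ for L$_1$ acting on the molecule, and $\tilde r_a=r_a(z+\omega)$ for L$_2$ acting on the pair. The condition $\det M=0$ becomes
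\begin{equation}
(1-y)^2=Ay+By^2/x+Cx,
\label{eq:ABC}
\end{equation}
with
\begin{equation}
\begin{gathered}
A=\frac{r_ar_m-4(\im\alpha)^2+\tilde r_a\tilde r_m}{|\alpha|^2},\\
B=\frac{r_a\tilde r_a}{|\alpha|^2},\qquad C=\frac{r_m\tilde r_m}{|\alpha|^2}.
\end{gathered}
\label{eq:defABC}
\end{equation}
For $x<1/C$, $y(x)$ is the unique root in $(0,1)$. For larger $x$ it vanishes, so the lasers should be switched off at $x=1/C$. The optimal intensity ratio is
\begin{equation}
\frac{I_2}{I_1}=\frac{y\,r_a+x\,\tilde r_m}{y\,\tilde r_a+x\,r_m}.
\label{eq:ratio}
\end{equation}
These formulas cover resonant STIRAP, far-detuned Raman transfer, and all detunings in between.

Two known optima are limiting cases. For $B,C\to0$ the function $y$ is constant, and $\eta_*$ equals
\begin{equation}
\eta_0(A)=\left(\sqrt{1+A/4}-\sqrt{A}/2\right)^2 .
\label{eq:eta0}
\end{equation}
This is the square of the spin-transfer amplitude of Ref.~\cite{Khaneja}, and it has the form of the maximum gain of an electrical two-port \cite{Rollett}. For $A=2B=2C$ we find
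\begin{equation}
\eta_*=\frac{\exp[-2\sqrt B\arctan(1/\sqrt B)]}{1+B},
\label{eq:sym}
\end{equation}
which reproduces the three-level optimum of Stefanatos and Paspalakis \cite{SP} once their pulse duration is traded for a common lifetime.

Additional colors can outperform every two-color pulse. Suppose that $r_a=r_m=r$ and a real $\alpha$ are constant across a comb of $n$ tones, an idealization of far-detuned light. Then Eq.~(\ref{eq:sym}) holds with $\sqrt B=r/\{2|\alpha|\cos[\pi/(n+1)]\}$. The efficiency increases with each added tone, and a long comb halves a small loss. The gain in Raman coupling from a comb is known for atomic qubits \cite{Levine}. Equation~(\ref{eq:main}) shows that no shaping of the tones can do better.

\begin{table}[b]
\caption{\label{tab:inputs}Model parameters for $^{84}$Sr$_2$. Frequencies are in units of $2\pi\times1$\,MHz. Where later measurements differ from Ref.~\cite{Stellmer}, we use the later values.}
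\begin{ruledtabular}
\begin{tabular}{lll}
quantity & value & source\\ \hline
$\omega$ & 644.7 & \cite{Stellmer}\\
$\Gamma$ & 0.015 & \cite{Reschovsky}\\
$0_u$ levels & $-0.34$, $-23.1$, $-228.4$, & \cite{Reschovsky}\\
 & $-1143.2$, $-3692.6$ & \\
$1_u$ levels & $-152.2$, $-2046.7$ & \cite{Reschovsky}\\
$f_a=\bra{e}\mu\ket{a}$ & 0.0035 & derived from \cite{Ciamei}\\
$f_m=\bra{e}\mu\ket{m}$ & 0.055 & derived from \cite{Ciamei}\\
\end{tabular}
\end{ruledtabular}
\end{table}

We now turn to $^{84}$Sr$_2$ and the states used in Refs.~\cite{Stellmer,Ciamei}. Both lasers are resonant with the $\nu=-3$ level $\ket{e}$ of the $0_u$ potential; see Tab.~\ref{tab:inputs}. For these long-range states we use the Condon approximation, $\mu^\dagger\mu=1$, and a common width $\Gamma$. The line strengths out of each ground level then sum to one, so the measured level positions bound the scattering through all levels of unknown strength.

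We need two further assumptions about the pair. (i) The excited levels bound by more than 1\,MHz together carry at most $10^{-3}$ of its line strength, which is 80 times the share of $\ket{e}$. (ii) L$_2$, which lies 416\,MHz above the atomic line, scatters from it at no more than four times the rate due to that line alone. We then obtain
\begin{equation}
\begin{gathered}
A\le3.9\times10^{-4},\qquad B\le1.8\times10^{-6},\\
C\le2.6\times10^{-4},
\end{gathered}
\label{eq:numbers}
\end{equation}
and from these
\begin{equation}
\eta_*>96\% .
\label{eq:96}
\end{equation}
The predicted loss is about one fifth of that observed in Ref.~\cite{Ciamei}, for the same states and lattice depth.

The pulse has a simple form. Except at its very beginning and end, Eq.~(\ref{eq:ratio}) gives Rabi frequencies with $\Omega_2^2/\Omega_1^2\approx y/x$, slightly below the dark-state value $1/x$. A leading-order estimate of the duration at constant $\Omega_1$ is $4\Gamma/(\Omega_1^2\sqrt A)$, or about 2\,ms at 1\,W/cm$^2$. This is long compared with $1/\Gamma\approx11\,\mu$s. It is short compared with the molecule lifetime of over a minute \cite{Ciamei}, which is why we have set $\kappa_j=0$.

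A separate bound limits what strong fields could add. In the Condon approximation with a common width, let $\sigma^2$ be the variance of $H_e$ in the state $\mu\ket{a}$. \emph{For a field of any strength and bandwidth, including one that uses other ground levels as intermediate steps, the molecule population never exceeds}
\begin{equation}
\eta_0(\Gamma^2/\sigma^2).
\label{eq:strong}
\end{equation}
If only the atomic line and $\ket{e}$ are kept in the absorption spectrum of the pair, then $\sigma=2\pi\times0.80$\,MHz and the bound is below 98.2\%. Within that model our weak two-color pulse is thus within 2.2 percentage points of the best possible field. Going higher requires a denser pair or the use of other excited levels.

Equation~(\ref{eq:96}) is a theoretical prediction and has not been tested experimentally. It applies in the weak-field limit, to one lattice site at known intensity, and it neglects photon recoil and laser noise. In an extended sample, the light shifts from the lattice and from L$_1$ vary between sites \cite{Ciamei}. A single phase program cannot follow all of them, so these variations must be reduced before the sample as a whole can reach this efficiency.

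In conclusion, we have found the exact maximum efficiency of direct optical association in weak fields, together with pulses that approach it. For $^{84}$Sr$_2$, scattering of the association light accounts for less than 4\% loss with optimal pulses. The general result needs only polarizabilities as input, so it can be used to choose states and laser frequencies for molecules such as RbSr without a numerical search over pulse shapes.

\newpage

\section{Supplemental Material}

\subsection{Weak-field limit}

We first reduce Eq.~(\ref{eq:model}) to two amplitudes. The outcome is the usual adiabatic elimination \cite{Reiter}. We give a proof because the pulses last for times of order $\epsilon^{-2}$ and $H_g$ may have a continuum.

Let $\tau=\epsilon^2t$, let a prime denote $d/d\tau$, and put $u_z=0$ for absent tones. Define $\ket{s_z}=u_zc_a\ket{a}+u_{z+\omega}c_m\ket{m}$, where $c_a(0)=1$, $c_m(0)=0$, and
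\begin{equation}
\begin{aligned}
ic_a'&=-\tfrac i2\kappa_ac_a+\sum_zu_z^*\bra{a}\mu^\dagger G(z)\mu\ket{s_z},\\
ic_m'&=-\tfrac i2\kappa_mc_m+\sum_zu_{z+\omega}^*\bra{m}\mu^\dagger G(z)\mu\ket{s_z}.
\end{aligned}
\label{eq:red}
\end{equation}
We claim that the efficiency is the final value of $|c_m|^2$.

Set $\phi=c_a\ket{a}+c_me^{i\omega t}\ket{m}$, so that $F\phi=\sum_ze^{-izt}\ket{s_z}$, and set $\chi=\sum_ze^{-izt}G(z)\mu\ket{s_z}$. The vector $F^*\mu^\dagger\chi$ is a finite sum of oscillating terms. Remove its $\ket{a}$ component at frequency $0$ and its $\ket{m}$ component at frequency $-\omega$, which are the sums in Eq.~(\ref{eq:red}). Write the remainder as $\sum_\lambda e^{-i\lambda t}w_\lambda(\tau)$.

Because the transfer is direct, each $w_\lambda(\tau)$ lies in a fixed finite-dimensional space orthogonal to $\ker(H_g-\lambda)$. On that space $\epsilon(\lambda-H_g+i\epsilon)^{-1}\to0$ as $\epsilon\to0$, by the spectral theorem and dominated convergence. Hence
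\[
\xi=\sum_\lambda e^{-i\lambda t}(\lambda-H_g+i\epsilon)^{-1}w_\lambda(\tau)
\]
and $\partial_\tau\xi$ have norm $o(1/\epsilon)$, uniformly during the pulse.

Insert $(\psi_g,\psi_e)=(\phi+\epsilon^2\xi,\epsilon\chi)$ into Eq.~(\ref{eq:model}). The left sides exceed the right sides by
\[
-i\epsilon^3\xi+i\epsilon^4(\partial_\tau\xi+K\xi/2)
\quad\text{and}\quad
\epsilon^3(i\partial_\tau\chi-F\mu\xi).
\]
Both residuals are $o(\epsilon^2)$. The exact evolution does not increase norms, so by Duhamel's formula the error after a time $O(\epsilon^{-2})$ is $o(1)$. Since $\xi$ and $\chi$ vanish at both ends of the pulse, the claim follows.

\subsection{Population balance}

Let $p_j=|c_j|^2$ and $N=p_a+p_m$. The identity $G^\dagger-G=iG^\dagger\Gamma G$ and Eq.~(\ref{eq:red}) give
\begin{equation}
-N'=\sum_z\|\Gamma^{1/2}G(z)\mu s_z\|^2+\kappa_ap_a+\kappa_mp_m\ge0 .
\label{eq:N}
\end{equation}
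When both populations are positive, put $x=p_m/p_a$, let $\theta$ be a continuous choice of $\arg(c_a^*c_m)$, and put $v_z=u_ze^{iz\theta/\omega}$. For any number $y$, Eq.~(\ref{eq:red}) yields
\begin{equation}
\begin{aligned}
yp_a'+p_m'={}&-p_aQ_{x,y}[v]\\
&-(1-\|v\|^2)(y\kappa_ap_a+\kappa_mp_m),
\end{aligned}
\label{eq:balance}
\end{equation}
where
\begin{align*}
Q_{x,y}[v]={}&\sum_z[y\,r_a(z)+x\,r_m(z-\omega)]\,|v_z|^2\\
&-2\sqrt x\,\im\sum_z[y\alpha_{am}(z)-\alpha_{ma}(z)^*]\,v_z^*v_{z+\omega}.
\end{align*}

Let $\ell(x,y)$ be the infimum of $Q_{x,y}$ over unit vectors with finite support in $\mathcal F$. The phases of the products $v_z^*v_{z+\omega}$ can be chosen independently along a comb. Therefore $\ell\ge0$ exactly when $M$ is positive semidefinite.

The function $\ell$ is continuous, because the polarizabilities are bounded. It is concave in $y$, because it is an infimum of affine functions. Moreover, $\ell(x,1)>0$. For $\kappa_m>0$ this follows at once from Eq.~(\ref{eq:N}). Otherwise $G(z)\mu$ is injective on the span of $\ket{a}$ and $\ket{m}$, uniformly for bounded $z$, and we use $\sum_z\|s_z\|^2=N\|v\|^2$. In either case $r_m$ is also bounded below by a positive constant for bounded $z$.

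It follows that $y(x)<1$, that $\ell<0$ for $0\le y<y(x)$, and that $\ell>0$ for $y(x)<y\le1$. These strict inequalities persist under small changes of $x$, so $y(x)$ is continuous. Finally, $Q_{x,0}$ is the sum of a positive term proportional to $x$ and a term proportional to $\sqrt x$. Hence there is a finite $x_*\ge0$ such that $y(x)>0$ precisely for $0<x<x_*$.

\subsection{Upper bound}

Define
\begin{equation}
\Phi=N\exp\left[-\int_x^\infty\left(\frac1{s+y(s)}-\frac1{s+1}\right)ds\right].
\label{eq:Phi}
\end{equation}
The integrand is that of Eq.~(\ref{eq:main}). It lies between $0$ and $1/[s(1+s)]$, so $p_m\le\Phi\le N$. The function $\Phi$ extends continuously to $p_m=0$, where it equals $\eta_*N$, and to $p_a=0$, where it equals $N$. Differentiating with $x'=(p_m'-xp_a')/p_a$ gives
\begin{equation}
\frac{\Phi'}{\Phi}=\frac{y(x)\,p_a'+p_m'}{y(x)\,p_a+p_m}.
\label{eq:dPhi}
\end{equation}
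By Eq.~(\ref{eq:balance}) and the definition of $y(x)$, this is never positive.

Consider any pulse that ends with $p_m>0$. Let $\tau_0$ be the last time at which $p_m=0$. Let $\tau_1$ be the first later time at which $p_a=0$, or the end of the pulse if there is no such time. Then $\Phi(\tau_1)\le\Phi(\tau_0)\le\eta_*$. In the first case the final $p_m$ is at most $N(\tau_1)=\Phi(\tau_1)$, by Eq.~(\ref{eq:N}). In the second case we use $p_m\le\Phi$. Thus no pulse exceeds $\eta_*$.

\subsection{Optimal pulses}

If $x_*=0$, then $\eta_*=0$ and nothing remains to be shown. Otherwise $\alpha_{ma}(z)\ne0$ for some $z$ with $z,z+\omega\in\mathcal F$. A short pulse of these two tones has $c_m'(0)\neq0$. It produces an arbitrarily small ratio $x_0>0$, with a norm $N_0$ arbitrarily close to one.

Fix $x_1\in(x_0,x_*)$ and $\rho\in(0,1)$. For every $x\in[x_0,x_1]$ there is a finitely supported unit vector $v$ with $Q_{x,\rho y(x)}[v]<0$. Since $Q$ is a sum over combs, $v$ can be taken on a single comb, which makes the transfer direct. By continuity and compactness, $[x_0,x_1]$ splits into finitely many intervals, on each of which one fixed $v$ gives $Q_{x,\rho y(x)}[v]\le-b$ for some $b>0$.

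On each interval apply $u_z=v_ze^{-iz\theta/\omega}$. This needs no measurement, because $\theta(\tau)$ can be computed in advance from Eq.~(\ref{eq:red}). Equation~(\ref{eq:balance}) gives $\rho yp_a'+p_m'\ge bp_a$. Together with $N'\le0$, this implies $p_a'\le-bp_a$ and $p_m'>0$. Hence $x'\ge bx$, and $x_1$ is reached in finite time.

Let $\Phi_\rho$ be the function (\ref{eq:Phi}) with $y$ replaced by $\rho y$. By Eq.~(\ref{eq:dPhi}) with the same replacement, $\Phi_\rho$ increases along this trajectory. Because $y$ vanishes beyond $x_*$, at the end point
\[
\ln\frac{\Phi_\rho}{p_m}\le\int_{x_1}^{x_*}\frac{ds}{s(1+s)}\le\ln\frac{x_*}{x_1}.
\]
The final population therefore satisfies
\[
p_m\ge\frac{x_1}{x_*}N_0\exp\left[-\int_{x_0}^\infty\left(\frac1{s+\rho y(s)}-\frac1{s+1}\right)ds\right].
\]
Let $\rho\to1$, using dominated convergence, then $x_1\to x_*$, and then $x_0\to0$. The right side tends to $\eta_*$.

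To make the envelopes smooth, multiply each of the finitely many pieces by a cutoff that vanishes near its ends. This respects the power limit and keeps different combs from overlapping in time. It changes the coefficients of the linear system (\ref{eq:red}) by an arbitrarily small amount in $L^1$, and therefore changes the final state arbitrarily little. This completes the proof of Eq.~(\ref{eq:main}).

\subsection{Special cases}

For two tones, $M$ is positive semidefinite exactly when
\[
(yr_a+x\tilde r_m)(y\tilde r_a+xr_m)\ge x|y\alpha-\alpha^*|^2 .
\]
The identity $|y\alpha-\alpha^*|^2=(1-y)^2|\alpha|^2+4y(\im\alpha)^2$ turns this into
\begin{equation}
(1-y)^2\le Ay+By^2/x+Cx .
\label{eq:ineq}
\end{equation}
The Cauchy-Schwarz inequality gives $A\ge0$, so the right side increases with $y$ and the root in $(0,1)$ is unique. The null vector of $M$ gives Eq.~(\ref{eq:ratio}). For constant $y$ the integral in Eq.~(\ref{eq:main}) is $-\ln y$, which gives Eq.~(\ref{eq:eta0}).

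For $A=2B=2C$ we have $1-y=\sqrt{B/x}\,(x+y)$ up to $x=1/B$. This range contributes $2\sqrt B\arctan(1/\sqrt B)$ to the integral, and the remaining range contributes $\ln(1+B)$. This proves Eq.~(\ref{eq:sym}). For the flat comb, the lowest eigenvalue of $M$ is $r(x+y)-2\sqrt x(1-y)|\alpha|\cos[\pi/(n+1)]$, which leads to the same equation for $y$.

The model of Ref.~\cite{SP} has one excited level, equal couplings, and $\omega\to\infty$. In its units, and with an added common decay rate $\kappa$, we have $r_j=1+\kappa$, $\tilde r_j=\kappa$, and $\alpha=-i/2$. Thus $A=2B=2C$ with $B=4\kappa(1+\kappa)$. Putting $\sqrt B=\tan2\theta_0$ and $T=2(\pi-4\theta_0)/\sin2\theta_0$ turns Eq.~(\ref{eq:sym}) into
\[
\eta_*=e^{-\kappa T}\,e^{-(\pi-4\theta_0)\tan\theta_0}\cos^22\theta_0 .
\]
This is the optimum found there for duration $T$, multiplied by the survival probability.

\subsection{Loss budget for $^{84}$Sr$_2$}

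In this subsection frequencies are in units of $2\pi\times1$\,MHz. We treat the relative motion in an isotropic well, so that only excited levels with $J=1$ contribute.

At 1\,W/cm$^2$, Ref.~\cite{Ciamei} gives a calculated pair light shift of $0.0200$ at a detuning of $228.4$. The field amplitude is therefore $\epsilon|u|=(0.0200\times228.4)^{1/2}=2.14$. The measured Rabi frequencies at this intensity are $\Omega_2=0.234$ and $\Omega_1=6.0\times10^{-10}\sqrt{\langle n\rangle\,\mathrm{cm}^3}$, where $\langle n\rangle$ is the mean on-site density of one atom. The harmonic approximation for their 1064-nm lattice at 200 recoil energies gives $\langle n\rangle=7.0\times10^{14}$\,cm$^{-3}$. We use $6.3\times10^{14}$\,cm$^{-3}$ to allow for anharmonicity, so that $\Omega_1=0.015$. Dividing the Rabi frequencies by $2\epsilon|u|$ gives $f_a$ and $f_m$ in Tab.~\ref{tab:inputs}.

Let $z=-228.4$ be the energy of $\ket{e}$, and let $g_j=G(z)\mu\ket{j}$. Then $r_j=\Gamma\|g_j\|^2$ and $-2\im\alpha=\Gamma\langle g_a|g_m\rangle$. The component of $g_j$ along $\ket{e}$ is $2f_j/(i\Gamma)$. The rest has norm at most $1/76$, since all other levels are at least 76 away. Hence
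\[
r_a\le3.27\times10^{-3},\quad r_m\le0.807,\quad|\alpha|\ge0.0256 .
\]
The energy $z-\omega=-873.1$ is at least 269 away from every level, so $\tilde r_m\le\Gamma/269^2<2.08\times10^{-7}$. Assumption (ii) reads $\tilde r_a\le4\Gamma/416^2<3.47\times10^{-7}$. These values give the bounds on $B$ and $C$ in Eq.~(\ref{eq:numbers}).

To bound $A$, note that $r_ar_m-4(\im\alpha)^2$ is $\Gamma^2$ times the Gram determinant of $g_a$ and $g_m$. Subtracting a multiple of $g_m$ from $g_a$ leaves this determinant unchanged. Therefore
\[
r_ar_m-4(\im\alpha)^2\le\Gamma r_m\|G(z)d\|^2,
\]
where $d=\mu\ket{a}-(f_a/f_m)\mu\ket{m}$. This vector is orthogonal to $\ket{e}$ and has $\|d\|^2<1.005$. By assumption (i), its projection on the levels bound by more than 1\,MHz has norm at most $10^{-3/2}+f_a/f_m<0.096$. All remaining states are at least 227 away from $z$. Thus
\[
\|G(z)d\|^2\le\frac{1.005}{227^2}+\frac{0.096^2}{76^2}<2.11\times10^{-5},
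\]
which gives $A\le3.9\times10^{-4}$.

We now let $A$, $B$, and $C$ stand for their upper bounds. Inequality (\ref{eq:ineq}) remains true for $y=y(x)$, and $C\le A$. It implies
\[
1-y\le\sqrt{Ay+Cx}+y\sqrt{B/x}.
\]
Using $y/(x+y)\le1/(1+x)$, we find that the integrand of Eq.~(\ref{eq:main}) is at most
\[
\frac{\sqrt{C+(A-C)/(1+x)}}{(1+x)\sqrt{x+y}}+\frac{\sqrt B}{\sqrt x\,(1+x)^2}.
\]
The second term integrates to $\pi\sqrt B/2$. For $x<1/400$ the first term is at most $\sqrt{A/x}$ and contributes at most $\sqrt A/10$. For $x\ge1/400$ the bound on $1-y$ gives $x+y\ge k(1+x)$, with $k=1-\sqrt A-20\sqrt B>0.953$. After the substitution $t=(1+x)^{-1/2}$, this range contributes at most
\[
\frac2{\sqrt k}\int_0^1\sqrt{C+(A-C)t^2}\,dt\le2\sqrt{\frac{A+2C}{3k}},
\]
by the Cauchy-Schwarz inequality. The three contributions add up to
\[
-\ln\eta_*<0.0022+0.0020+0.0357<0.04,
\]
which proves Eq.~(\ref{eq:96}).

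\subsection{Fields of arbitrary strength}

We return to Eq.~(\ref{eq:model}) with arbitrary $\epsilon F(t)$, scalar $\Gamma$, and $\mu^\dagger\mu=1$. We use a weighted norm, as in Ref.~\cite{Khaneja}. Let $P$ project on the span of $\ket{a}$ and $\mu\ket{a}$. It commutes with $H_g$, with the decay terms, and, because $\mu^\dagger\mu=1$, with the laser coupling.

Write $\psi_e=\beta\mu\ket{a}+\psi_\perp$, with $\psi_\perp$ orthogonal to $\mu\ket{a}$. Only $H_e$ moves population from $p=\|P\psi\|^2$ to $q=\|(1-P)\psi\|^2$, and it does so at a rate of at most $2\sigma|\beta|\|\psi_\perp\|$. For $0\le y\le1$,
\begin{align*}
\frac{d}{dt}(yp+q)\le{}&2(1-y)\sigma|\beta|\|\psi_\perp\|\\
&-\Gamma\left(y|\beta|^2+\|\psi_\perp\|^2\right).
\end{align*}
The right side is nonpositive if $(1-y)\sigma=\Gamma\sqrt y$, that is, for $y=\eta_0(\Gamma^2/\sigma^2)$. Initially $yp+q=y$, and the molecule population is at most $q$. This proves the bound (\ref{eq:strong}).

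\end{document}
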